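\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{constr}[thm]{Construction}
\newtheorem{defn}{Definition}
\newtheorem{note}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Beyond Local Regeneration: The Tradeoff Between Rate, Distance, Repair Degree and Repair Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage code has repair degree $h$ and repair bandwidth $\xi$ if every node can be rebuilt exactly from at most $h$ others, with a total download of at most $\xi$ times its content. Codes with locality keep $h$ small, regenerating codes keep $\xi$ small, and codes with local regeneration aim at both. We ask for the best rate of a long code of relative distance $\delta$ under both constraints, with no assumption on its structure. For linear codes we prove that the rate is at most
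\[
1-\delta-\frac{1-\delta^{(\xi+1)/(h+1)}}{\xi+1}.
\]
At $\xi=h$ this is the Singleton-type bound for codes with locality. A construction shows that the last term is optimal up to a factor $1+o(1)$ as $\xi\to\infty$, whenever $h/\xi$ is an integer or tends to infinity. In the latter case the optimal gap to the Singleton bound is $(1+o(1))\ln(1/\delta)/h$, even among nonlinear codes. Codes with local regeneration have gap at least $(1-\delta)/(\xi+1)$ for every $h$, and so are suboptimal by an unbounded factor. A second construction shows that codes of bounded repair degree approach the Singleton bound already at the cut-set bandwidth $\xi=1/\delta$.
\end{abstract}

\section{Introduction}

Four quantities describe a code for distributed storage. The rate fixes the cost of storage, and the minimum distance fixes the number of failures that the data survives. The repair of a failed node is measured by the number of helper nodes contacted, called the repair degree, and by the amount of data downloaded, called the repair bandwidth. Each measure of repair has its own theory. This paper is about the tradeoff when both are constrained at once.

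Throughout, there are $n$ nodes, each storing $\alpha$ symbols, and any $\delta n$ of them may be erased. A repair contacts at most $h$ nodes and downloads at most $\xi\alpha$ symbols. The Singleton bound limits the rate to $1-\delta$. We call the shortfall from $1-\delta$ the \emph{gap}.

\subsection{Regenerating Codes}

Regenerating codes \cite{Dim} reduce the bandwidth by contacting many helpers. By the cut-set bound, an MDS code of length $N$ with $r$ parity nodes needs $\xi\ge (N-1)/r$. Minimum-storage regenerating (MSR) codes attain this value with exact linear repair, and exist for all $1\le r<N$ over large enough fields \cite{YeBarg}. Thus $\xi=1/\delta$ suffices for zero gap, but at repair degree $n-1$.

With no requirement on distance, linear exact repair forces the rate to be at most $\xi/(\xi+1)$ \cite{PraKri,EMT,Duursma}. Layered codes \cite{Layered} attain this for integer $\xi$, and Tian \cite{Tian} recently extended the converse to nonlinear codes. A characterization of the linear exact-repair tradeoff for all parameters appears in \cite{Linear}. None of these results allows the code to choose a small set of helpers for each node.

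\subsection{Codes with Locality}

Codes with locality \cite{GHSY} bound the degree and place no further limit on the download. For long codes, the bound of Gopalan \emph{et al.}\ and its extension to vector and nonlinear codes \cite{PapDim} read
\begin{equation}\label{eq:lrc}
\text{rate}\ \le\ 1-\delta-\frac{1-\delta}{h+1}.
\end{equation}
Equality is attained by disjoint single-parity groups together with global parities. These codes have $\xi=h$.

\subsection{Codes with Local Regeneration}

Kamath, Prakash, Lalitha and Kumar \cite{KPLK}, and independently Rawat \emph{et al.}\ \cite{RKSV}, combined the two ideas by taking the local codes to be regenerating codes; see also \cite{MBRall}. They bounded the distance and dimension of such codes and gave constructions meeting the bounds. In \cite{KPLK}, codes are compared by storage overhead, bandwidth and degree at a fixed distance.

These bounds assume that repair takes place inside a local regenerating code. They do not say how good an arbitrary code can be in the same comparison. That is the question treated here.

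\subsubsection{Other Work on Degree and Bandwidth}
Hollmann \cite{Hollmann} bounds the rate in terms of the repair parameters, without a distance requirement. Ahmad and Wang \cite{AhmWan} study the benefit of choosing helpers, mainly through cut-set bounds for functional repair. Ernvall \emph{et al.}\ \cite{Ernvall} relate codes with locality to exact regenerating codes, and Olmez and Ramamoorthy \cite{Olmez} construct replication-based codes with local repair. We know of no earlier bound for arbitrary codes that extends both \eqref{eq:lrc} and the bound $\xi/(\xi+1)$.

Section~\ref{sec:overview} summarizes the results and Section~\ref{sec:prelim} sets up the model. The upper bound is proved in Section~\ref{sec:bound}. Sections~\ref{sec:linked} and~\ref{sec:lift} give the constructions, and Section~\ref{sec:nonlinear} treats nonlinear codes. The remaining proofs are in the Appendices.

\section{Overview of Results}\label{sec:overview}

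\subsection{Results in Summary}

Let $\Gamma(\delta,\xi,h)$ be the smallest gap of long linear codes; see Definition~\ref{def:gap}. Table~\ref{tab:bounds} lists the bounds that we prove.

\begin{itemize}
\item \emph{A Bound for All Linear Codes.} Theorem~\ref{thm:bound} bounds the rate in terms of $\delta$, $\xi$ and $h$. It gives \eqref{eq:lrc} at $\xi=h$, and tends to $\xi/(\xi+1)$ as $\delta\to0$. The main step is an inequality for the rank of the repair equations of a random set of nodes.

\item \emph{The Optimal Gap.} A matching construction gives, for fixed $\delta$ and every positive integer $D$,
\begin{equation}\label{eq:main}
\Gamma(\delta,\xi,D\xi)=(1+o(1))\,\frac{1-\delta^{1/D}}{\xi}\qquad(\xi\to\infty),
\end{equation}
uniformly in $D$. If $h/\xi\to\infty$ as well, the gap is $(1+o(1))\ln(1/\delta)/h$. Compare this with \eqref{eq:lrc}: cutting the bandwidth from $h$ to a large constant multiplies the gap only by about $\ln(1/\delta)/(1-\delta)$.

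\item \emph{Bounded Degree at the Cut-Set Bandwidth.} The gap tends to zero as $h\to\infty$ if and only if $\xi\ge1/\delta$. At every bandwidth, codes of bounded degree come arbitrarily close to the rate of codes of unrestricted degree.

\item \emph{Nonlinear Codes.} In the limit \eqref{eq:main}, nonlinear codes can reduce the gap by a factor of at most $1.3$. When $h/\xi\to\infty$ they gain nothing to first order.
\end{itemize}

\begin{table}[h]
\caption{Bounds on the gap to the Singleton bound}\label{tab:bounds}
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}\hline
Result & Gap & Applies to\\ \hline\hline
Theorem~\ref{thm:bound} & $\ge (1-\delta^{(\xi+1)/(h+1)})/(\xi+1)$ & all linear codes\\ \hline
Theorem~\ref{thm:nonlinear} & $\ge p/(1+p\xi)$, where $p=1-\delta^{1/(h+1)}$ & all codes\\ \hline
Corollary~\ref{cor:local} & $\ge(1-\delta)/(\xi+1)$ & codes with local regeneration\\ \hline\hline
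Corollary~\ref{cor:main} & $\le(1+o(1))(1-\delta^{1/\lfloor h/\xi\rfloor})/\xi$ & Construction~\ref{con:linked}, $\xi\gg\delta^{-1}\ln(1/\delta)$\\ \hline
Theorem~\ref{thm:lift}(c) & $O(h^{-1}\ln h)$ & Construction~\ref{con:lift}, $\xi>1/\delta$\\ \hline
Theorem~\ref{thm:lift}(b) & $O(h^{-1/4})$ & Construction~\ref{con:lift}, $\xi=1/\delta$\\ \hline
\end{tabular}
\end{table}

The results leave three things open. When $h/\xi$ is bounded and not an integer, the two first-order bounds differ, by a factor less than $1+1/\lfloor h/\xi\rfloor$. We do not know whether the factor $1.3$ for nonlinear codes is real. For bandwidths close to $1/\delta$, the last two rows of the table are not matched by lower bounds.

\subsection{Overview of Constructions}

Both constructions are probabilistic. In both, the node size and the field size are independent of $n$.

\begin{enumerate}[(a)]
\item \emph{Linked Local Groups.} We start from disjoint single-parity groups. The parity equations of each group also involve one symbol from each of many nodes outside it. These symbols cost little bandwidth, and they make the equations useful when no node of the group is erased. Adding outside symbols to parities is the idea behind piggybacking \cite{Piggy}, where it serves to reduce the bandwidth of an MDS code.

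\item \emph{Lifted Regenerating Codes.} Each node takes part in several short regenerating codes, arranged so that every erasure pattern is spread almost evenly over them. This is the redistribution method of Alon, Edmonds and Luby \cite{AEL}, applied to a regenerating code.
\end{enumerate}

\subsection{Performance Comparison}

A code with local regeneration has rate at most $(1-\delta)\xi/(\xi+1)$, however large its local codes are. A plain code with locality $\xi$ already has this rate. So for long codes, local regeneration does not turn extra helpers into rate.

By \eqref{eq:main}, extra helpers can be turned into rate, and the gain becomes substantial once $h$ is of order $\xi\ln(1/\delta)$. Table~\ref{tab:compare} gives an example. At the cut-set bandwidth $\xi=1/\delta$, local regeneration needs a redundant fraction of at least $2\delta/(1+\delta)$, whereas Construction~\ref{con:lift} approaches $\delta$.

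\begin{table}[h]
\caption{Limit of $\xi\cdot\text{gap}$ as $\xi\to\infty$, for $\delta=0.1$}\label{tab:compare}
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
$h/\xi$ & 2 & 4 & 8 & 16\\ \hline\hline
Local regeneration (lower bound) & 0.900 & 0.900 & 0.900 & 0.900\\ \hline
Best linear code (exact) & 0.684 & 0.438 & 0.250 & 0.134\\ \hline
Any code (lower bound) & 0.535 & 0.365 & 0.223 & 0.126\\ \hline
\end{tabular}
\end{table}

The comparison concerns the repair of one node from a prescribed set of helpers. Codes with local regeneration can also correct several erasures within a group, which we do not require.

\section{Vector Codes with Bounded Repair}\label{sec:prelim}

A linear vector code is a subspace $\C\subseteq(\F_q^\alpha)^n$. We write $K$ for its dimension, $K/(n\alpha)$ for its rate, and $d_{\min}$ for the least number of nonzero nodes in a nonzero codeword.

\begin{defn}
The code $\C$ has \emph{$(h,\xi)$-repair} if, for each node $j$, there are a set $N(j)\subseteq[n]\setminus\{j\}$ of size at most $h$ and $\alpha\times\alpha$ matrices $B_{ji}$ such that
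\begin{equation}\label{eq:repair}
c_j=\sum_{i\in N(j)}B_{ji}c_i\quad\text{for all }c\in\C,\qquad\sum_{i\in N(j)}\operatorname{rank}B_{ji}\le\xi\alpha .
\end{equation}
\end{defn}

Helper $i$ sends $\operatorname{rank}B_{ji}$ symbols, and different helpers may send different amounts. Every subcode inherits $(h,\xi)$-repair.

\begin{defn}\label{def:gap}
Fix $q$ and $0<\delta<1$. Let $R(\delta,\xi,h)$ be the limit superior, as $n\to\infty$, of the supremum of the rates of linear codes of length $n$ with $(h,\xi)$-repair and $d_{\min}-1\ge\delta n$. The node size $\alpha$ is arbitrary, and $h=\infty$ means that the degree is unrestricted. The \emph{gap} is $\Gamma(\delta,\xi,h)=1-\delta-R(\delta,\xi,h)$.
\end{defn}

All results hold for every $q$. A linear code over an extension field $\F_Q$ is also $\F_q$-linear, with the same rate, distance, degree and bandwidth. We may therefore build codes over $\F_Q$.

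\subsection{Repair Spaces}

Let $\pi_i$ be the projection of $(\F_q^\alpha)^n$ onto node $i$. The $\alpha$ equations in \eqref{eq:repair} span a subspace $R_j\subseteq\C^\perp$ of dimension $\alpha$, the \emph{repair space} of node $j$. Its vectors are supported on $\{j\}\cup N(j)$, and
\begin{equation}\label{eq:spaces}
\pi_j\text{ is injective on }R_j,\qquad\sum_{i=1}^n\dim\pi_i(R_j)\le(\xi+1)\alpha .
\end{equation}
For $I\subseteq[n]$ we write $R_I=\sum_{j\in I}R_j$.

\subsection{Global Parities}

Both constructions end with the following standard step.

\begin{lem}\label{lem:global}
Let $\C_0\subseteq(\F_Q^\alpha)^n$ be linear. Suppose that, for every set $E$ of $e$ nodes, the codewords supported on $E$ form a space of dimension at most $w$. If $\tau$ is an integer with $Q^\tau\ge2^n$, then $\C_0$ has a subcode with $d_{\min}>e$ and dimension at least $\dim\C_0-w-\tau$.
\end{lem}
\begin{IEEEproof}
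Impose $w+\tau$ uniformly random parity checks. There are fewer than $2^nQ^w$ nonzero codewords on at most $e$ nodes, and each survives with probability $Q^{-w-\tau}$. So with positive probability none survives.
\end{IEEEproof}

\section{Upper Bound on the Rate}\label{sec:bound}

Suppose first that each stored symbol lies in one parity check, and that each check involves $\xi+1$ nodes. Choose every node independently with probability $p$. A given check is then used by some chosen node with probability $1-(1-p)^{\xi+1}$. We show that no arrangement of repair spaces yields a smaller expected rank than this one.

\begin{thm}\label{thm:profile}
Let $R_1,\dots,R_n$ be $\alpha$-dimensional spaces satisfying \eqref{eq:spaces}. Let $I$ contain each element of $[n]$ independently with probability $p\in[0,1]$. Then
\[
\E\dim R_I\ \ge\ n\alpha\,\frac{1-(1-p)^{\xi+1}}{\xi+1}.
\]
\end{thm}

The case $p=1$ is the bound $\xi/(\xi+1)$ of \cite{PraKri,EMT,Duursma}. For general subspaces there is no count of the nodes that use a check. We replace that count by the slopes of a Harder--Narasimhan filtration \cite{HN}, which we construct directly.

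\subsection{Slopes}

Let $P=R_{[n]}$, and put $w(U)=\sum_j\dim(R_j\cap U)$ for $U\subseteq P$. Set $P_0=0$. While $P_{t-1}\ne P$, choose $P_t\supsetneq P_{t-1}$ inside $P$ to maximize
\[
a_t=\frac{w(P_t)-w(P_{t-1})}{q_t},\qquad\text{where }q_t=\dim P_t-\dim P_{t-1}.
\]
The corresponding ratio for $P_{t+1}$ over $P_{t-1}$ is a weighted average of $a_t$ and $a_{t+1}$, and is at most $a_t$. Hence $a_1\ge a_2\ge\cdots\ge0$. Also
\begin{equation}\label{eq:first}
\sum_ta_tq_t=w(P)=n\alpha .
\end{equation}
If $P_{t-1}\subseteq U\subseteq P_t$, then $w(U)-w(P_{t-1})\le a_t(\dim U-\dim P_{t-1})$ by maximality. Subtracting this from the definition of $a_t$ gives
\begin{equation}\label{eq:stable}
\sum_{j=1}^n\dim\frac{(R_j\cap P_t)+U}{U}\ =\ w(P_t)-w(U)\ \ge\ a_t\dim(P_t/U).
\end{equation}

The next lemma says that the bandwidth controls the second moment of the slopes.

\begin{lem}\label{lem:second}
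$\sum_ta_t^2q_t\le(\xi+1)n\alpha$.
\end{lem}
\begin{IEEEproof}
Fix a node $i$, write $\pi=\pi_i$, and put $y_t=\dim\pi(P_t)-\dim\pi(P_{t-1})$. Apply \eqref{eq:stable} with $U=P_{t-1}+(P_t\cap\ker\pi)$. The map $\pi$ identifies $P_t/U$ with $\pi(P_t)/\pi(P_{t-1})$, and it sends $R_j\cap P_t$ into $\pi(R_j)\cap\pi(P_t)$. Therefore
\[
a_ty_t\ \le\ \sum_j\Big[\dim\big(\pi(R_j)\cap\pi(P_t)\big)-\dim\big(\pi(R_j)\cap\pi(P_{t-1})\big)\Big].
\]
Summing over $t$,
\begin{equation}\label{eq:cover}
\sum_ta_ty_t\le\sum_j\dim\pi_i(R_j).
\end{equation}

Now put $x_{i,t}=\dim(R_i\cap P_t)-\dim(R_i\cap P_{t-1})$. Since $\pi_i$ is injective on $R_i$, for every $t$ we have
\[
y_1+\dots+y_t=\dim\pi_i(P_t)\ge\dim(R_i\cap P_t)=x_{i,1}+\dots+x_{i,t}.
\]
The slopes are nonnegative and nonincreasing, so summation by parts gives $\sum_ta_tx_{i,t}\le\sum_ta_ty_t$. Combine this with \eqref{eq:cover} and sum over $i$. As $\sum_ix_{i,t}=a_tq_t$, we obtain
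\[
\sum_ta_t^2q_t\le\sum_{i,j}\dim\pi_i(R_j)\le(\xi+1)n\alpha .
\]
\end{IEEEproof}

\subsection{Rank Accumulation Under Sampling}

On each step of the filtration we use a differential inequality that is familiar from the sampling of matroids and submodular functions \cite{CCPV}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:profile}]
By continuity we may assume $p<1$. Put
\[
U_t(I)=P_{t-1}+\sum_{j\in I}(R_j\cap P_t),\qquad u_t(p)=\E\dim\big(P_t/U_t(I)\big).
\]
Then $u_t$ is a polynomial with $u_t(0)=q_t$. For any set function $f$,
\[
(1-p)\frac{d}{dp}\E f(I)=\sum_j\E\big[f(I\cup\{j\})-f(I)\big].
\]
Together with \eqref{eq:stable}, this gives
\[
(1-p)u_t'(p)=-\E\sum_j\dim\frac{(R_j\cap P_t)+U_t(I)}{U_t(I)}\ \le\ -a_tu_t(p).
\]
Hence $u_t(p)\le q_t(1-p)^{a_t}$. Since $U_t(I)\subseteq(R_I\cap P_t)+P_{t-1}$,
\[
\E\dim R_I\ \ge\ \sum_t\big(q_t-u_t(p)\big)\ \ge\ \sum_ta_tq_t\,g(a_t),
\]
where
\[
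g(a)=\frac{1-(1-p)^a}{a}=\int_0^{-\ln(1-p)}e^{-sa}\,ds .
\]
The integral shows that $g$ is convex and nonincreasing. By \eqref{eq:first}, the numbers $a_tq_t/(n\alpha)$ form a probability distribution. By Lemma~\ref{lem:second}, the mean of $a_t$ under it is at most $\xi+1$. Jensen's inequality gives $\E\dim R_I\ge n\alpha\,g(\xi+1)$.
\end{IEEEproof}

\subsection{The Bound}

As in \cite{GHSY}, we look for many parity checks that avoid a large set of nodes. We choose them at random, as is done in bounds on availability \cite{TBF} and on dispersers \cite{RTS}. Let $Z(I)$ be the set of nodes outside $\bigcup_{j\in I}(\{j\}\cup N(j))$.

\begin{lem}\label{lem:avoid}
If $p=1-\delta^{1/(h+1)}$, then
\[
\E\min\{|Z(I)|,\delta n\}\ge(\delta-\epsilon_n)n,\qquad\text{where }\epsilon_n=\frac12\sqrt{\frac{(h+1)\ln(1/\delta)}{n}} .
\]
\end{lem}
\begin{IEEEproof}
If node $i$ is a helper of $o_i$ nodes, it lies in $Z=Z(I)$ with probability $(1-p)^{1+o_i}$. The average of the $o_i$ is at most $h$, so $\E|Z|\ge\delta n$ by convexity.

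Adding one element to $I$ changes $|Z|$ by at most $h+1$. The Efron--Stein inequality gives $\operatorname{Var}|Z|\le np(h+1)^2\le n(h+1)\ln(1/\delta)$. Finally,
\[
\E(\delta n-|Z|)_+\le\E(\E|Z|-|Z|)_+\le\tfrac12\sqrt{\operatorname{Var}|Z|}.
\]
\end{IEEEproof}

\begin{thm}\label{thm:bound}
Every linear code with $(h,\xi)$-repair and $d_{\min}-1\ge\delta n$ satisfies
\[
\frac K{n\alpha}\ \le\ 1-\delta-\frac{1-\delta^{(\xi+1)/(h+1)}}{\xi+1}+\epsilon_n .
\]
\end{thm}
\begin{IEEEproof}
Given $I$, take $E\subseteq Z(I)$ of size $\min\{|Z(I)|,d_{\min}-1\}$. No nonzero codeword is supported on $E$, so the projection of $\C^\perp$ onto the nodes of $E$ is surjective. Its kernel contains $R_I$. Hence
\[
n\alpha-K\ \ge\ \alpha|E|+\dim R_I .
\]
Take expectations with $p=1-\delta^{1/(h+1)}$, and apply Theorem~\ref{thm:profile} and Lemma~\ref{lem:avoid}.
\end{IEEEproof}

\subsection{Codes with Local Regeneration}

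\begin{cor}\label{cor:local}
Let $\C$ have all-symbol locality in the sense of \cite{KPLK}, with local codes of length $n_L$ and a common uniform rank accumulation profile, such as MSR or MBR codes. Suppose that each local code has repair bandwidth at most $\xi$, and that $d_{\min}-1\ge\delta n$. Then the rate of $\C$ is at most $(1-\delta)\xi/(\xi+1)+n_L/n$.
\end{cor}
\begin{IEEEproof}
Let $K_L$ be the dimension of a local code. The dimension bound of \cite[Section~V]{KPLK} implies $K\le\lceil(n-d_{\min}+1)/n_L\rceil K_L$. Theorem~\ref{thm:profile} with $p=1$, applied to a local code, gives $K_L\le n_L\alpha\,\xi/(\xi+1)$.
\end{IEEEproof}

\section{Codes with Linked Local Groups}\label{sec:linked}

A map $\sigma:[n]\to[n/m]$ is \emph{balanced} if it takes every value exactly $m$ times.

\begin{constr}\label{con:linked}
Let $m,D,\lambda$ be positive integers with $m\mid n$, and put $\alpha=\lambda D$. Let $\sigma_1,\dots,\sigma_D:[n]\to[n/m]$ be balanced. For $b\in[n/m]$ define
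\[
G_b=\sigma_1^{-1}(b),\qquad N_b=\bigcup_{t=1}^D\sigma_t^{-1}(b).
\]
For $i\in N_b$, let $t(i,b)$ be the least $t$ with $\sigma_t(i)=b$, and choose a vector $v_{i,b}\in(\F_Q^*)^\alpha$. For $i\in G_b$, let $A_i$ be the identity matrix with its first column replaced by $v_{i,b}$.

Write $c_{i,t}$ for the $t$-th symbol of node $i$. The code $\C_0$ is defined by $\alpha$ equations for each group $b$:
\begin{equation}\label{eq:linked}
\sum_{i\in G_b}A_ic_i\ +\sum_{i\in N_b\setminus G_b}c_{i,t(i,b)}\,v_{i,b}\ =\ 0 .
\end{equation}
The final code is obtained from $\C_0$ by adding global parities as in Lemma~\ref{lem:global}.
\end{constr}

Each $A_i$ is invertible. A node of $G_b$ is therefore repaired from the other $m-1$ nodes of $G_b$ and one symbol from each of at most $(D-1)m$ further nodes. The helpers send stored symbols and perform no computation. The degree is less than $Dm$, and the bandwidth is less than $(1+1/\lambda)m$.

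\begin{thm}\label{thm:linked}
Let $0<\delta<1$, $0<\varepsilon\le1/4$ and $\gamma>0$. Let $D\ge1$ and $m\ge2\varepsilon^{-2}\delta^{-1}\ln(6/\delta)$ be integers, and put
\[
\lambda=\lceil1/\varepsilon\rceil,\qquad\varphi=1-\big((1-2\varepsilon)\delta\big)^{1/D}.
\]
Over every field of size $Q\ge2^{2/\gamma}+1$, and for all large multiples $n$ of $m$, Construction~\ref{con:linked} yields a code with $(Dm,(1+\varepsilon)m)$-repair, $d_{\min}-1\ge\delta n$, and rate at least
\[
1-\delta-\frac{\varphi}{m}-2\gamma-O(1/n).
\]
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:linked}.
\end{IEEEproof}

Together with Theorem~\ref{thm:bound}, this determines the gap to first order.

\begin{cor}\label{cor:main}
Let $0<\delta\le1/2$ and $h\ge\xi$. Suppose that $\theta=\sqrt{\ln(1/\delta)/(\delta\xi)}$ is at most $1/16$. Then, with an absolute implied constant,
\[
\frac{1-\delta^{\xi/h}}{\xi+1}\ \le\ \Gamma(\delta,\xi,h)\ \le\ (1+O(\theta))\,\frac{1-\delta^{1/\lfloor h/\xi\rfloor}}{\xi}.
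\]
The same holds for each fixed $\delta\in(1/2,1)$ and large $\xi$, with $O(\theta)$ replaced by $O_\delta(\xi^{-1/2})$.
\end{cor}
\begin{IEEEproof}
The lower bound follows from Theorem~\ref{thm:bound}, since $(\xi+1)/(h+1)\ge\xi/h$.

For the upper bound, take $D=\lfloor h/\xi\rfloor$, $\varepsilon=4\theta$ and $m=\lfloor\xi/(1+\varepsilon)\rfloor$. For $\delta\le1/2$ we have $\ln(6/\delta)\le4\ln(1/\delta)$, so $2\varepsilon^{-2}\delta^{-1}\ln(6/\delta)\le\xi/2\le m$. Theorem~\ref{thm:linked}, with $\gamma\to0$, gives $\Gamma\le\varphi/m$. Here $m=(1-O(\theta))\xi$. Concavity of $x\mapsto1-e^{-x/D}$ gives
\[
\frac{\varphi}{1-\delta^{1/D}}\le\frac{\ln\big(1/((1-2\varepsilon)\delta)\big)}{\ln(1/\delta)}=1+O(\theta).
\]
For fixed $\delta>1/2$, use the same argument with $\varepsilon=\sqrt{4\ln(6/\delta)/(\delta\xi)}$.
\end{IEEEproof}

\section{Lifted Regenerating Codes}\label{sec:lift}

Theorem~\ref{thm:linked} needs a bandwidth somewhat above $1/\delta$. The next construction applies at every bandwidth.

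\begin{constr}\label{con:lift}
Let $\C_1$ be a linear code of length $N$ and node size $\alpha_1$ with $(N-1,\xi)$-repair. Let $\sigma_1,\dots,\sigma_D:[n]\to[n/N]$ be balanced, and call the $Dn/N$ sets $\sigma_t^{-1}(b)$ \emph{blocks}. Each block stores its own codeword of $\C_1$, with $\alpha_1$ symbols on each of its nodes, so that $\alpha=D\alpha_1$. To the resulting code $\C_0$ we add global parities as in Lemma~\ref{lem:global}.
\end{constr}

A node is repaired separately in each of its $D$ blocks. Hence the code has $(DN,\xi)$-repair.

\begin{thm}\label{thm:lift}
Let $0<\delta<1$.
\begin{enumerate}[(a)]
\item If $\C_1$ has rate $R_1$ and corrects any $r\ge\delta N$ erasures, then
\[
R(\delta,\xi,DN)\ge R_1-\sqrt{\frac1{2D}+\frac1{2N}} .
\]
Consequently $\lim_{h\to\infty}R(\delta,\xi,h)=R(\delta,\xi,\infty)$ for every $\xi\ge1$.
\item If $\xi\ge1/\delta$, then $\Gamma(\delta,\xi,h)=O(h^{-1/4})$.
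\item If $\xi>1/\delta$, then $\Gamma(\delta,\xi,h)=O_{\delta,\xi}(h^{-1}\ln h)$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:lift}.
\end{IEEEproof}

\begin{note}
The threshold $1/\delta$ is exact, by the cut-set argument of \cite{Dim}. List the nodes in random order. The first $n-\lceil\delta n\rceil$ of them determine the codeword. The $t$-th node adds at most $\alpha$ to the dimension, and at most the amount that it downloads from later nodes. That amount is at most $\xi\alpha(n-t)/(n-1)$ on average. Hence
\[
R(\delta,\xi,\infty)\le\int_0^{1-\delta}\min\{1,\xi(1-x)\}\,dx,
\]
which is less than $1-\delta$ when $\xi<1/\delta$.
\end{note}

\section{A Bound for Nonlinear Codes}\label{sec:nonlinear}

Now let $\C$ be any set of words of length $n$ over an alphabet of size $q^\alpha$, and put $K=\log_q|\C|$. It has $(h,\xi)$-repair if each $c_j$ is a function of messages from a set $N(j)$ of at most $h$ other nodes. The message from node $i$ is a function of $c_i$ with at most $q^{\beta_{ji}}$ values, where $\sum_i\beta_{ji}\le\xi\alpha$.

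Repair spaces are not available here. We replace Theorem~\ref{thm:profile} by Tian's inequality \cite{Tian}, applied to the sampled nodes.

\begin{thm}\label{thm:nonlinear}
Let $p=1-\delta^{1/(h+1)}$. Every code with $(h,\xi)$-repair and $d_{\min}-1\ge\delta n$ satisfies
\[
\frac K{n\alpha}\ \le\ 1-\delta-\frac p{1+p\xi}+\epsilon_n .
\]
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:nonlinear}.
\end{IEEEproof}

\begin{note}
Fix $\delta$, let $h=D\xi$ with $\xi\to\infty$, and put $x=\ln(1/\delta)/D$. The optimal linear gap is $(1+o(1))(1-e^{-x})/\xi$. Theorem~\ref{thm:nonlinear} gives the lower bound $(1+o(1))\,x/((1+x)\xi)$ for all codes. The ratio $(1-e^{-x})(1+1/x)$ is less than $1.3$ for all $x>0$, and tends to $1$ as $x\to0$. So when $h/\xi\to\infty$, the optimal gap among all codes is $(1+o(1))\ln(1/\delta)/h$.
\end{note}

\appendices

\section{Proof of Theorem~\ref{thm:linked}}\label{app:linked}

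Call a group $b$ \emph{light} for an erasure set $E$ if $|E\cap N_b|<\alpha$. We first choose the maps $\sigma_t$ so that few groups are light. We then choose the coefficients so that the equations of the other groups are almost independent on $E$.

\begin{lem}\label{lem:light}
For all large multiples $n$ of $m$, there are balanced maps $\sigma_1,\dots,\sigma_D$ such that every set $E$ of $\lceil\delta n\rceil$ nodes has fewer than $\varphi n/m$ light groups.
\end{lem}
\begin{IEEEproof}
Choose the maps independently and uniformly. Put $\mu=(1-\varphi)^D=(1-2\varepsilon)\delta$ and $s=\lceil\varphi n/m\rceil$. For a set $B$ of $s$ groups, let $Z_B=[n]\setminus\bigcup_{b\in B}N_b$.

The set $Z_B$ is the intersection of $D$ independent uniformly random sets, each of size $n-sm\le(1-\varphi)n$. Hence $\Pr(A\subseteq Z_B)\le\mu^{|A|}$ for every $A\subseteq[n]$. For $x\ge0$ it follows that
\[
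\E e^{x|Z_B|}=\sum_A(e^x-1)^{|A|}\Pr(A\subseteq Z_B)\le\big(1+\mu(e^x-1)\big)^n .
\]
So the Chernoff bound for a binomial variable of mean $\mu n$ applies:
\[
\Pr\big(|Z_B|\ge\mu n+\varepsilon\delta n\big)\le\exp\Big(-\frac{\varepsilon^2\delta^2n}{2(\mu+\varepsilon\delta)}\Big)\le e^{-\varepsilon^2\delta n/2}\le6^{-n/m}.
\]
There are at most $2^{n/m}$ sets $B$. We may therefore fix maps for which $|Z_B|<(1-\varepsilon)\delta n$ for all $B$.

For any $E$ and $B$, more than $\varepsilon\delta n$ nodes of $E$ then lie outside $Z_B$. Thus $\sum_{b\in B}|E\cap N_b|>\varepsilon\delta n$. On the other hand, $\lambda\le2/\varepsilon$ and $D\varphi\le\ln(1/\mu)\le\ln(2/\delta)$, so
\[
\frac{\alpha\varphi}m=\frac{\lambda D\varphi}m\le\varepsilon\delta\,\frac{\ln(2/\delta)}{\ln(6/\delta)}<\varepsilon\delta .
\]
Hence $\alpha s\le\varepsilon\delta n$ for large $n$, and $B$ contains a group that is not light. So at most $s-1<\varphi n/m$ groups are light.
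\end{IEEEproof}

\begin{lem}\label{lem:diag}
Let $X$ be a random $\nu\times\nu$ matrix whose diagonal entries are uniform on $\F_Q^*$, independent of one another and of the off-diagonal entries. For every positive integer $\tau$,
\[
\Pr(\operatorname{rank}X\le\nu-\tau)\le2^\nu(Q-1)^{-\tau}.
\]
\end{lem}
\begin{IEEEproof}
Fix the off-diagonal entries and reveal the diagonal entries in order. Maintain a set $S$ of indices whose principal submatrix is nonsingular, starting from $S=\emptyset$. At index $u$, the principal minor on $S\cup\{u\}$ is a nonconstant affine function of $X_{uu}$. It therefore vanishes with conditional probability at most $1/(Q-1)$. Add $u$ to $S$ unless it vanishes.

At the end, $\operatorname{rank}X\ge|S|$. The probability that at least $\tau$ indices are rejected is at most $\binom\nu\tau(Q-1)^{-\tau}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:linked}]
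Fix maps as in Lemma~\ref{lem:light}, and choose all entries of the vectors $v_{i,b}$ independently and uniformly in $\F_Q^*$. Let $H$ be the matrix of the equations \eqref{eq:linked}. It has $\alpha n/m$ rows, and each random entry occurs in it exactly once. Put $\tau=\lceil\gamma\alpha n\rceil$.

Fix a set $E$ of $\lceil\delta n\rceil$ nodes. For each group $b$ that is not light, choose $\alpha$ nodes $i\in E\cap N_b$. Pair the columns of the symbols $c_{i,t(i,b)}$ with the $\alpha$ rows of group $b$. No column is used twice, because $t(i,b)=t$ implies $b=\sigma_t(i)$. Within the rows of group $b$, the column of $c_{i,t(i,b)}$ is $v_{i,b}$; this holds for $i\in G_b$ as well, by the definition of $A_i$.

The pairs thus form the diagonal of a square submatrix of $H|_E$ that satisfies the hypothesis of Lemma~\ref{lem:diag}. Its size $\nu$ satisfies $(1-\varphi)\alpha n/m\le\nu\le\alpha n/2$. A union bound over $E$ has total probability at most
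\[
2^n\,2^{\alpha n/2}(Q-1)^{-\gamma\alpha n}\le2^{n-3\alpha n/2}<1 .
\]
So we can fix the coefficients such that $\operatorname{rank}H|_E\ge(1-\varphi)\alpha n/m-\tau$ for all $E$.

The codewords of $\C_0$ supported on any $E$ then form a space of dimension at most
\[
w=\Big\lfloor\alpha\lceil\delta n\rceil-(1-\varphi)\frac{\alpha n}m+\tau\Big\rfloor .
\]
Since $Q^\tau\ge2^n$, Lemma~\ref{lem:global} gives a subcode with $d_{\min}>\lceil\delta n\rceil$ and
\[
n\alpha-K\ \le\ \frac{\alpha n}m+w+\tau\ \le\ \alpha\lceil\delta n\rceil+\varphi\frac{\alpha n}m+2\tau .
\]
Dividing by $n\alpha$ gives the stated rate. The repair parameters were verified after Construction~\ref{con:linked}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:lift}}\label{app:lift}

Extending the scalars of $\C_1$ to a larger field preserves its dimension, distance and repair parameters. By taking this field large, we can make the term $\tau$ of Lemma~\ref{lem:global} an arbitrarily small fraction of $n\alpha$.

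Suppose that $\C_1$ corrects any $r$ erasures. Its codewords supported on $x$ given nodes form a space of dimension at most $(x-r)_+\alpha_1$. Hence the codewords of $\C_0$ supported on $E$ form a space of dimension at most $\alpha_1L(E)$, where
\[
L(E)=\sum_{\text{blocks }G}(|E\cap G|-r)_+ .
\]
By Lemma~\ref{lem:global}, we can approach the rate
\begin{equation}\label{eq:liftrate}
R_1-\frac1{Dn}\max_{|E|=\lceil\delta n\rceil}L(E).
\end{equation}

Choose the maps $\sigma_t$ independently and uniformly, and index the blocks by the pairs $(t,b)$. For a fixed $E$ and a fixed nonempty family $B$ of blocks, let $X=\sum_{G\in B}|E\cap G|$. This is a sum of $D$ independent hypergeometric variables, with $N|B|$ draws in total and mean $N|B||E|/n$. Hoeffding's bound on the moment generating function holds for sampling without replacement \cite{Hoeffding}. So for either choice of sign,
\begin{equation}\label{eq:hoeffding}
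\Pr\big(\pm(X-\E X)\ge z\big)\le\exp\Big(-\frac{2z^2}{N|B|}\Big).
\end{equation}

(a) Put $\varepsilon=\sqrt{1/(2D)+1/(2N)}$ and $z=\varepsilon Dn$. Since $N|B|\le Dn$, the right side of \eqref{eq:hoeffding} is at most $e^{-n-Dn/N}$. There are at most $2^{n+Dn/N}$ pairs $(E,B)$. So some choice of maps has $X\le\E X+\varepsilon Dn$ for all of them.

Given $E$, let $B$ consist of the blocks with $|E\cap G|>r$. Since $r\ge\delta N$ and $|E|\le\delta n+1$,
\[
L(E)=X-r|B|\le\varepsilon Dn+\frac{N|B|}n\le\varepsilon Dn+D .
\]
The inequality in (a) follows from \eqref{eq:liftrate}. For the limit, take $D=N$ and let $\C_1$ run through long codes whose rates approach $R(\delta,\xi,\infty)$.

(b) Take $N=D=\lfloor\sqrt h\rfloor$ and $r=\lceil\delta N\rceil$. If $r=N$, then $\Gamma\le1-\delta<1/N$. Otherwise let $\C_1$ be an MSR code with $r$ parity nodes. Its bandwidth is $(N-1)/r\le1/\delta$ and its rate is at least $1-\delta-1/N$. Part (a) gives $\Gamma\le N^{-1}+N^{-1/2}$.

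(c) Put $\eta=(\delta-1/\xi)/2$ and, for large $h$,
\[
N=\lceil\eta^{-2}\ln(eh)\rceil,\qquad D=\lfloor h/N\rfloor,\qquad r=\lceil N/\xi\rceil .
\]
Then $r\le(\delta-\eta)N$. Let $\C_1$ be an MSR code with $r$ parity nodes, so that its bandwidth is at most $\xi$ and $R_1=1-r/N$.

Put $s=\lceil n/(\eta^2N)\rceil$. For a fixed $E$ and a fixed family of $s$ blocks, \eqref{eq:hoeffding} shows that all $s$ blocks have $|E\cap G|<r$ with probability at most $e^{-2\eta^2Ns}$. The number of such families is at most
\[
\Big(\frac{eDn}{Ns}\Big)^s\le(eh)^s\le e^{\eta^2Ns}.
\]
Since $2^ne^{-\eta^2Ns}\le(2/e)^n<1$, we can fix maps for which every $E$ has fewer than $s$ such blocks. Then
\[
L(E)=D|E|-\frac{rDn}N+\sum_G(r-|E\cap G|)_+\ \le\ D|E|-\frac{rDn}N+\frac{\delta n}{\eta^2}.
\]
Now \eqref{eq:liftrate} gives $\Gamma\le\delta/(\eta^2D)=O(\eta^{-4}h^{-1}\ln h)$.

\section{Proof of Theorem~\ref{thm:nonlinear}}\label{app:nonlinear}

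We use the following inequality from \cite[Section~4]{Tian}. Let $W_1,\dots,W_s$ be jointly distributed finite random variables. Let $S_{i\to j}$ be a function of $W_i$, and suppose that each $W_j$ is a function of $(S_{i\to j})_{i\ne j}$. Then, for every integer $r$ with $1\le r\le s-1$,
\begin{equation}\label{eq:tian}
r(r+1)H(W_1,\dots,W_s)\le r(r-1)\sum_jH(W_j)+\sum_{i\ne j}H(S_{i\to j}).
\end{equation}
Adjoining constant variables shows that \eqref{eq:tian} holds for all $r\ge1$.

Let $W$ be a uniformly random codeword, and measure entropy to base $q$. Given $I\subseteq[n]$, put $T=[n]\setminus Z(I)$, and choose $E\subseteq Z(I)$ of size $\min\{|Z(I)|,d_{\min}-1\}$. The nodes outside $E$ determine $W$, so
\[
K\le(n-|E|-|I|)\alpha+H(W_I\mid W_{T\setminus I}).
\]
Once $W_{T\setminus I}$ is fixed, each node of $I$ is a function of its messages from the other nodes of $I$. Apply \eqref{eq:tian} to each conditional distribution and average. With $\beta_{ji}=0$ for $i\notin N(j)$, this gives
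\[
n\alpha-K\ \ge\ \alpha|E|+\frac{2r|I|\alpha-\sum_{i,j\in I}\beta_{ji}}{r(r+1)} .
\]

Now let $I$ contain each node independently with probability $p$. Then $\E|I|=pn$ and $\E\sum_{i,j\in I}\beta_{ji}\le p^2\xi n\alpha$. By Lemma~\ref{lem:avoid},
\[
1-\frac K{n\alpha}\ \ge\ \delta-\epsilon_n+p\,\frac{2r-p\xi}{r(r+1)} .
\]
Take $r=\lfloor p\xi\rfloor+1$. The concave function $(2r-x)(1+x)$ equals $r(r+1)$ at $x=r-1$ and at $x=r$, so it is at least $r(r+1)$ at $x=p\xi$. The last term above is therefore at least $p/(1+p\xi)$, which proves the theorem.

\end{document}
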